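# The exact minimax constant for universal matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee showed that universal singular value thresholding estimates a bounded matrix from a random sample of noisy entries at the minimax rate, up to a constant factor. We remove the constant factor when the sampled fraction tends to zero. One spectral estimator satisfies an explicit oracle inequality for every matrix, aspect ratio and sampling probability. A matching lower bound holds over all estimators, for every prescribed profile of singular values whose risk is $o(1/\log n)$. For square matrices, the minimax constant on nuclear norm balls is $\sqrt{32/27}$.

## 1. Introduction

Let $M\in[-1,1]^{m\times n}$ with $m\le n$. The matrix $X$ has independent entries in $[-1,1]$ and mean $M$. Each entry of $X$ is observed independently with probability $p\in(0,1]$. Put
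$$\mathrm{MSE}(\hat M)=\frac{\mathbb E\|\hat M-M\|_F^2}{mn},\qquad \beta=\frac mn,\qquad d=np .$$
We write $\sigma_i(\cdot)$ for singular values in decreasing order and $\|M\|_\infty$ for the largest absolute entry.

### Previous results

Chatterjee [1, Theorem 1.1] proved that, if $p\ge n^{-1+a}$ for some $a>0$, his USVT estimator satisfies
$$\mathrm{MSE}\le C\min\Big\{\frac{\|M\|_*}{m\sqrt{np}},\ \frac{\|M\|_*^2}{mn},\ 1\Big\}+C(a)e^{-cnp}.\tag{1}$$
The condition can be weakened to $np\ge(\log n)^{6+a}$. He proved a lower bound of the same order, and noted that the constant and its dependence on $m/n$ remained to be improved. Related work falls into three groups.

* **Rates.** Oracle inequalities and optimal rates appear in [2,3]. Logarithmic factors were removed in [4,5], and very sparse samples are handled by trimming in [6,7]. These results lose at least a constant factor.
* **Fixed rank.** The optimal singular value shrinker and its limiting loss were found in [8,9,10]. Nadakuditi [9] allows missing entries, with fixed $p$, fixed rank and incoherent singular vectors. Optimality there is among shrinkage rules.
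* **Fully observed Gaussian models.** Donoho and Gavish [11] found the exact minimax risk of soft thresholding on rank classes. Exact Bayes risks are known for rank one [12] and for symmetric invariant priors of sublinear rank [13,14].

To my knowledge, the exact minimax risk over all estimators in Chatterjee's problem was not known.

### The estimator

Let $y_+=1+\sqrt\beta$. For $0\le s\le\beta^{1/4}$ put $y(s)=y_+$ and $L(s)=s^2$. For $s>\beta^{1/4}$ put
$$y(s)=\sqrt{s^2+1+\beta+\beta/s^2},\qquad L(s)=1+\beta-\frac{\beta}{s^2}-\frac{(1-\beta)^2}{y(s)^2}.$$
Let $g(t)=\sqrt{t^2-2(1+\beta)+(1-\beta)^2/t^2}$ for $t\ge y_+$, and $g(t)=0$ on $[0,y_+]$. The functions $g$ and $L$ are the fixed-rank shrinker and loss of [8,9,10].

Fix $\varepsilon\in(0,1)$, and set $\eta=(\varepsilon/8)^2$ and $\zeta=\eta^2/100$. Define
$$f(t)=g(t)\min\{1,(t-y_+-\eta)_+/\eta\}.$$
We apply $f$ to a matrix through its singular values. The estimator $\hat M_\varepsilon$ is computed as follows.

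1. Independently replace each observed value $x$ by a random sign with mean $x$. Put $0$ in the unobserved positions. Call the result $Y$.
2. Let $\hat p$ be the observed fraction, and output $0$ if $\hat p=0$. Set to zero all rows with more than $(1+\zeta)n\hat p$ observations and all columns with more than $(\beta+\zeta)n\hat p$ observations. Call the result $\tilde Y$.
3. Output $\sqrt{n/\hat p}\;f(\tilde Y/\sqrt{n\hat p})$, with entries clipped to $[-1,1]$.

Averaging over the random signs gives a deterministic estimator with no larger risk.

### New results

For $\tau_1\ge\dots\ge\tau_m\ge0$ define
$$R(\tau)=\frac1{mp}\sum_{i=1}^mL\big(\tau_i\sqrt{p/n}\big),\qquad \mathcal M(\tau)=\{M\in[-1,1]^{m\times n}:\sigma_i(M)\le\tau_i\ \text{for all } i\}.$$
Write $R(M)=R(\sigma(M))$.

**Theorem 1.** There are $C,c>0$, depending only on $\varepsilon$, such that for all $m\le n$, $p$, $M$ and $X$,
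$$\mathrm{MSE}(\hat M_\varepsilon)\le\big(1+\varepsilon+Cp\|M\|_\infty^2\big)R(M)+Ce^{-cnp}.$$

For $0<q<2$ let $\kappa_q(\beta)=\max_{s>0}L(s)/s^q$. Since also $L(s)\le s^2$,
$$R(M)\le\min\Big\{\kappa_1(\beta)\frac{\|M\|_*}{m\sqrt{np}},\ \frac{\|M\|_F^2}{mn}\Big\}.$$
Thus Theorem 1 implies (1) for $\hat M_\varepsilon$, with no condition on $p$. Its leading term cannot be improved.

**Theorem 2.** Let $n\to\infty$, with $m,p,\tau$ varying arbitrarily subject to $R(\tau)\log n\to0$. For $\pm1$-valued $X$,
$$\inf_{\hat M}\sup_{M\in\mathcal M(\tau)}\mathrm{MSE}(\hat M)\ge(1-o(1))R(\tau).$$
The infimum is over all estimators, which may use $p$ and $\tau$.

In the next statement, the minimax risk takes the supremum over $M$ in the class and over all admissible laws of $X$.

**Corollary 3.** Let $n\to\infty$ and $p\to0$. For each class of matrices in $[-1,1]^{m\times n}$ below, suppose that $R^*\log n\to0$. Then the minimax risk is $(1+o(1))R^*$, and the maximal risk of $\hat M_\varepsilon$ is at most $(1+\varepsilon+o(1))R^*$.

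(a) The nuclear norm ball $\|M\|_*\le\delta$, where $\delta\sqrt{p/n}\to\infty$:
$$R^*=\kappa_1(\beta)\frac{\delta}{m\sqrt{np}},\qquad \kappa_1(1)=\sqrt{32/27},\qquad \kappa_1(0)=\tfrac12 .$$

(b) The Schatten ball $\sum_i\sigma_i(M)^q\le\delta^q$, where $q\in(0,2)$ is fixed and $\delta\sqrt{p/n}\to\infty$: $R^*=\kappa_q(\beta)(\delta\sqrt{p/n})^q/(mp)$.

(c) Matrices of rank at most $r$, where $r\ge1$: $R^*=r(m+n)/(mnp)$.

*Proof.* In each class $R(M)\le R^*$. Also $R^*\ge c/d$ and $R^*\to0$, so $e^{-cd}=o(R^*)$. Theorem 1 gives the upper bounds.

For (a) and (b), let $s_*$ maximize $L(s)/s^q$. By (3) below, $s_*$ stays in a compact subset of $(0,\infty)$. Apply Theorem 2 with $\lfloor(\delta\sqrt{p/n}/s_*)^q\rfloor=o(m)$ of the $\tau_i$ equal to $s_*\sqrt{n/p}$ and the rest zero. For (c), take $r$ equal nonzero values with $\tau_i\sqrt{p/n}\to\infty$. Finally, $\kappa_1(1)=\max_{s\ge1}(2/s-1/s^3)$ and $\kappa_1(0)=\max_s s/(1+s^2)$. ∎

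For comparison, hard thresholding at the noise edge has loss $2+3/s^2$ for $s>1$ in the square fixed-rank model [9]. Its ratio to $s$ approaches $5$, whereas $\sqrt{32/27}\approx1.089$.

**The term $Cp\|M\|_\infty^2$ cannot be dropped, for any estimator.** Let $X$ consist of independent fair signs. Let $M$ equal $X$ on $r$ uniformly chosen rows and vanish elsewhere. Given $M$, the matrix $X$ is admissible. Since $X$ is independent of the chosen rows, the Bayes risk is at least $(r/m)(1-r/m)$. But $\|M\|_*\le r\sqrt n$, so $R(M)\le\kappa_1(\beta)r/(m\sqrt p)$. For fixed $p>1/4$ and small $\beta$ and $r/m$, the Bayes risk exceeds this by a fixed factor greater than one.

**Scope.** We do not determine the minimax constant for fixed $p$. Section 4 extends Theorem 1 to symmetric matrices. The skew-symmetric and known-variance variants in [1] are not treated.

## 2. Preliminaries

In Sections 2–4, constants may depend on $\varepsilon$. For $s>\beta^{1/4}$,
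$$y'(s)=\frac{s-\beta s^{-3}}{y(s)},\qquad y'(s)^2=\frac{1-\beta s^{-4}}{1+s^{-2}}\cdot\frac{1-\beta s^{-4}}{1+\beta s^{-2}} .$$
Direct substitution gives, for all $s\ge0$,
$$g(y(s))=sy'(s),\qquad L(s)=s^2-g(y(s))^2,\qquad 0\le y'(s)\le s/\sqrt{1+s^2},\tag{2}$$
$$\frac{s^2}{1+s^2}\le L(s)\le\min(s^2,1+\beta).\tag{3}$$
Also $L$ is nondecreasing, $L(s)/s^2$ is nonincreasing, and $L(s)\ge1+\beta-s^{-2}$ for $s\ge1$. The functions $y,y',g,f,L$ are jointly continuous in their argument and in $\beta\in[0,1]$.

For $t\ge y_+$ we have $0\le(g^2)'(t)\le2t$ and $(t-y_+)^2\le g(t)^2\le t^2-y_+^2$. Hence $f$ is nondecreasing and $C$-Lipschitz. Since $f=g$ beyond $y_++2\eta$,
$$(f-g)^2(y(s))\le\min(s^4,9\eta)\le6\sqrt\eta\,L(s).\tag{4}$$

Write $A^\sharp=\begin{pmatrix}0&A\\A^T&0\end{pmatrix}$. Extending $f$ to an odd function, we have $f(A)^\sharp=f(A^\sharp)$. If symmetric matrices $A,B$ have eigenpairs $(a_i,u_i)$ and $(b_j,v_j)$, then
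$$\|\phi(A)-\phi(B)\|_F^2=\sum_{i,j}|\phi(a_i)-\phi(b_j)|^2\langle u_i,v_j\rangle^2.\tag{5}$$
In particular, $f$ is $C$-Lipschitz in Frobenius norm.

For a matrix $S$ with singular values $s_i$, put
$$k(S)=\sum_i\frac{s_i^2}{1+s_i^2}\le\sum_iL(s_i).$$

**Lemma 4.** Suppose $\|Z\|\le y_++\eta/2$, and put $\mathrm{Err}(S)=f(S+Z)-S$. Let $S_K$ be $S$ with its singular values capped at $K\ge1$. Then
$$\|\mathrm{Err}(S)\|_F^2\le Ck(S),\qquad\|\mathrm{Err}(S)-\mathrm{Err}(S_K)\|_F^2\le Ck(S)/K^2 .$$

*Proof.* Let $h(t)=t-f(t)$, so that $\mathrm{Err}(S)=Z-h(S+Z)$. The formula for $g$ gives $h(\pm\infty)=0$ and $|h'(t)|\le C/(1+t^2)$. The map $\phi(t)=(t-6\mathrm i)^{-1}$ traces a circle with speed $1/(36+t^2)$. Therefore $|h(t)-h(t')|\le C|\phi(t)-\phi(t')|$.

For any $S'$, put $A=\phi(S^\sharp)$ and $B=\phi(S'^\sharp)$. Then
$$\phi(S^\sharp+Z^\sharp)-\phi(S'^\sharp+Z^\sharp)=(I+AZ^\sharp)^{-1}(A-B)(I+Z^\sharp B)^{-1}.$$
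Both inverses have norm at most $2$, because $\|Z\|\le3$. By (5),
$$\|\mathrm{Err}(S)-\mathrm{Err}(S')\|_F\le C\|A-B\|_F .$$
Take $S'=0$, for which $\mathrm{Err}(0)=0$, to get the first claim. For $S'=S_K$, at most $2k(S)$ singular values change, and $|\phi(s)-\phi(K)|\le2/K$ for $s>K$. ∎

## 3. The noise

Put
$$S=\sqrt{p/n}\,M,\qquad W=Y/\sqrt d-S,\qquad\theta=p\|M\|_\infty^2 .$$
The entries of $W$ are independent and centered. Because of the rounding step,
$$|W_{ij}|\le2/\sqrt d,\qquad(1-\theta)/n\le\mathbb EW_{ij}^2\le1/n.\tag{6}$$
A tilde denotes zeroing the rows and columns removed in step 2.

Call a row or column *heavy* if its number of observations exceeds its mean by more than $\zeta d/2$. By Bernstein's inequality this has probability at most $e^{-cd}$. Likewise, $\mathcal E_0=\{|\hat p/p-1|\le\zeta/4\}$ fails with probability at most $2e^{-cd}$. On $\mathcal E_0$, only heavy rows and columns are removed, and retained rows and columns have at most $(1+2\zeta)d$ and $(\beta+2\zeta)d$ observations respectively.

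### 3.1 Operator norm

We use three published results. They apply to any $m\times n$ matrix $W$, $m\le n$, with independent centered entries satisfying $\mathbb EW_{ij}^2\le1/n$ and $|W_{ij}|\le1/q$. Let $H=W^\sharp$, and let $\rho$ be the spectral radius of the nonbacktracking matrix $B_{(i,j),(k,l)}=H_{kl}\mathbf 1_{j=k}\mathbf 1_{i\ne l}$.

* **(A)** [15, Theorem 4.9] implies $\mathbb E\|W\|\le n^{1/\ell}(1+\sqrt\beta+C\sqrt\ell/q)$ for every integer $\ell\ge1$.
* **(B)** [16, Theorem 4.1]: if $\beta\le\omega\le1$ and $\omega^{-1/4}\le q\le n^{1/10}$, then for $u\ge0$,
$$\mathbb P\big(\rho\ge\omega^{1/4}(1+u)\big)\le C\omega^{-5/6}n^{3-cq\log(1+u)}.$$
We use this only for $\omega\ge\zeta$.
* **(C)** [17, Lemma 4.1]: for real $\lambda>\max(\rho,1/q)$, the matrix
$$\operatorname{diag}\Big(\lambda+\sum_l\frac{\lambda H_{il}^2}{\lambda^2-H_{il}^2}\Big)-\Big(\frac{\lambda^2H_{ij}}{\lambda^2-H_{ij}^2}\Big)_{ij}$$
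is nonsingular. By continuity from large $\lambda$, it is positive definite.

**Lemma 5.** The event $\mathcal E=\mathcal E_0\cap\{\|\tilde W\|\le y_++\eta/2\}$ has probability at least $1-Ce^{-cd}$.

*Proof.* We may assume that $d$, and hence $n$, is large. Take $q=\sqrt d/2$.

Suppose $d\ge\log^2n$. Then (A) with $\ell=\lceil d^{3/4}\rceil$ gives $\mathbb E\|W\|\le y_++Cd^{-1/8}$. Talagrand's inequality for convex Lipschitz functions and $\|\tilde W\|\le\|W\|$ finish this case.

Suppose $d<\log^2n$, so that $p$ is small. Put $a=1+3\zeta$, $b=\beta+3\zeta$ and $\lambda=(ab)^{1/4}$. By (B) with $\omega=\max(\beta,\zeta)$,
$$\mathbb P(\rho\ge\lambda)\le Cn^{3-c\sqrt d}\le Ce^{-c'd}.$$
On $\mathcal E_0$, a retained row of $W$ has squared norm at most $(1+2\zeta)(1+p)^2+p\le a$. Similarly, a retained column has squared norm at most $b$.

When $\rho<\lambda$, restrict the matrix in (C) to the retained indices. Its diagonal is at most $\lambda+a/\lambda+C/d$ on rows and $\lambda+b/\lambda+C/d$ on columns. Its off-diagonal entries differ from $-H_{ij}$ by at most $C|H_{ij}|^3$. Summing along rows shows that this error has operator norm at most $C/\sqrt d$. Positive definiteness therefore gives
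$$\|\tilde W\|^2\le(\lambda+a/\lambda)(\lambda+b/\lambda)+C/\sqrt d=(\sqrt a+\sqrt b)^2+C/\sqrt d .$$
Finally, $\sqrt a+\sqrt b\le y_++2\sqrt{3\zeta}<y_++0.35\eta$. ∎

### 3.2 Isotropy on subspaces of sublinear dimension

Consider sequences with $n\to\infty$ and $\beta\to\beta_\infty\in[0,1]$. Let $y_\infty$ be the function $y$ for $\beta_\infty$. Call a sequence of random $m\times n$ matrices $Z$ *regular* if it has the following two properties.

**(R1)** $\|Z\|\le y_++\eta/2$ with probability tending to one.

**(R2)** Fix $s$ such that $t=y_\infty(s)>y_\infty(0)+\eta/2$, and put $a_1=(1+s^{-2})/t$ and $a_2=(1+\beta_\infty s^{-2})/t$. Let $U\in\mathbb R^{m\times r}$ and $V\in\mathbb R^{n\times r}$ be deterministic with orthonormal columns, where $1\le r=o(n)$. Then $Q=\operatorname{diag}(U,V)$ satisfies
$$\big\|Q^T(t-Z^\sharp)^{-1}Q-\operatorname{diag}(a_1I_r,a_2I_r)\big\|_F^2=o_P(r).$$
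Note that $a_1a_2=s^{-2}$.

Let $W^g$ have independent $N(0,1/n)$ entries.

**Lemma 6.** $W^g$ is regular. If $d\to\infty$ and $\theta\to0$, then $\tilde W$ is regular.

*Proof.* (R1) is classical for $W^g$, and is Lemma 5 for $\tilde W$. For the assertion about $W^g$ alone, take $d=n$ below.

Fix a nonreal $z$. Constants in this proof may depend on it. Let $H$ be the dilation of a matrix whose entries are taken independently from $W$ with probability $\pi$ and from $W^g$ otherwise. Let $G=(z-H)^{-1}$. For any real $Q$ with orthonormal columns, set $\alpha_i=\|Q^TGe_i\|^2$. Then
$$\alpha_i\le C,\qquad\sum_i\alpha_i\le C\operatorname{rank}Q .$$

Consider one entry $w=H_{ij}$, and put $E=e_ie_j^T+e_je_i^T$. A superscript $0$ means that this entry is set to zero. The identity $G^0=G-wGEG^0$ shows that
$$\alpha_i^0\le C(\alpha_i+\alpha_j/d)\quad\text{on }\{|w|\le2/\sqrt d\}.\tag{7}$$
This event is independent of $G^0$ and has probability at least $3/4$. So (7) may be used to bound expectations of nonnegative expressions in $\alpha^0$, at the cost of a constant factor.

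*Step 1: the mean.* Take $Q$ to be a unit vector $u$. Expand
$$G=G^0+wG^0EG^0+w^2G^0EG^0EG^0+w^3G^0EG^0EGEG^0 .$$
In $u^TGu$, the coefficients of $w$, $w^2$ and $w^3$ are each at most $C(\alpha^0_i+\alpha^0_j)$ in modulus. By (6) and (7), changing the law of $w$ from one ensemble to the other changes $\mathbb Eu^TGu$ by at most
$$Cn^{-1}(\theta+d^{-1/2})\,\mathbb E(\alpha_i+\alpha_j).$$
The derivative of $\mathbb Eu^TGu$ in $\pi$ is the sum of these changes over all entries. Integrating, and using that $\mathbb EG$ is complex symmetric,
$$\|\mathbb EG_{\pi=1}-\mathbb EG_{\pi=0}\|\le C(\theta+d^{-1/2}).$$

*Step 2: the variance.* Take $Q$ as in (R2). The identity $G-G^0=wG^0EG^0+w^2G^0EGEG^0$ gives
$$\|Q^T(G-G^0)Q\|_F^2\le Cw^2\alpha_i^0\alpha_j^0+Cw^4(\alpha_i^0+\alpha_j^0).$$
We have $\mathbb Ew^4\le4/(nd)$. By the Efron–Stein inequality and (7),
$$\mathbb E\|Q^T(G-\mathbb EG)Q\|_F^2\le\frac Cn\sum_{i,j}\mathbb E\Big(\alpha_i\alpha_j+\frac{\alpha_i+\alpha_j}d\Big)\le C\Big(\frac{r^2}n+\frac rd\Big)=o(r).$$

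*Step 3: trimming.* Now let $H=W^\sharp$. Let $D$ project onto the retained indices, and put $\tilde G=(z-DHD)^{-1}$. For a deterministic real unit vector $u$, put $x=Gu$. Then
$$(G-\tilde G)u=\tilde G\big(D^\perp(zx-u)+DHD^\perp x\big).$$
Let $b_j$ indicate that $j$ is heavy, and let $\ell_j=1+\sum_i|H_{ij}|$. On $\mathcal E_0$, retained indices have $\ell_i\le C\sqrt d$. By Cauchy–Schwarz, on $\mathcal E_0$,
$$\|(G-\tilde G)u\|^2\le C\sqrt d\sum_jb_j\ell_j(|x_j|^2+u_j^2).$$

Let $v^{(j)}$ be the vector $Gu$ computed after deleting index $j$ from $H$ and $u$. It is independent of the data in line $j$, and $\|v^{(j)}\|\le C$. The Schur complement formula gives $x_j=G_{jj}(u_j+\sum_{i\ne j}H_{ij}v^{(j)}_i)$. Hence
$$|x_j|^2\le Cu_j^2+C\ell_j\sum_{i\ne j}|H_{ij}||v_i^{(j)}|^2 .$$
If line $j$ has $N_j$ observations, then $\ell_j\le1+(N_j+d)/\sqrt d$. Binomial tail bounds give
$$\mathbb E\,b_j\ell_j\le Ce^{-cd},\qquad\mathbb E\,b_j\ell_j^2|H_{ij}|\le Cpe^{-cd}.$$
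For the second bound, use $|H_{ij}|\le p+\mathbf 1\{ij\text{ observed}\}$, and note that conditioning on one observation raises $N_j$ by at most one. Summing,
$$\mathbb E\,\mathbf 1_{\mathcal E_0}\|(G-\tilde G)u\|^2\le C\sqrt d\,(1+d)e^{-cd}\to0 .$$
Apply this to each column of $Q$.

*Step 4: conclusion.* For $Z=\tilde W$ or $Z=W^g$, we have proved
$$\big\|Q^T\big(\phi(Z^\sharp)-\mathbb E\phi((W^g)^\sharp)\big)Q\big\|_F^2=o_P(r)$$
for $\phi(x)=1/(z-x)$. These functions span a dense subspace of $C_0(\mathbb R)$, so the statement holds for every $\phi\in C_0(\mathbb R)$.

Choose $\phi(x)=1/(t-x)$ on $[-t',t']$, where $y_\infty(0)+\eta/2<t'<t$. By orthogonal invariance, $\mathbb E\phi((W^g)^\sharp)$ is block diagonal with two scalar blocks. By the Marchenko–Pastur law, the scalars converge to the solution of
$$ta_1=1+a_1a_2,\qquad ta_2=1+\beta_\infty a_1a_2$$
that vanishes as $t\to\infty$. This is the pair in (R2). When $\beta_\infty=0$, the same limits follow because all singular values of $W^g$ tend to $1$. ∎

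## 4. The upper bound

**Proposition 7.** Let $Z$ be regular. Let $S$ be deterministic, with singular values $s_i$ and $k=k(S)=o(n)$. With probability tending to one,
$$\|f(S+Z)-S\|_F^2\le(1+7\sqrt\eta)\sum_iL(s_i).$$

*Proof.* Work on the event in (R1), and assume $S\ne0$. By Lemma 4 with $K$ large, and by (4), it suffices to prove the following when $\|S\|\le K$ for a fixed $K$:
$$\|f(S+Z)-S\|_F^2\le\sum_i\big[L(s_i)+(f-g)^2(y(s_i))\big]+o_P(k).\tag{8}$$

*Step 1: counting singular values.* We use a counting form of the outlier equation of [18]. Put
$$N(t)=\#\{i:\sigma_i(S+Z)>t\},\qquad N_*(t)=\#\{i:y(s_i)>t\}.$$
Fix $t=y_\infty(s)$ as in (R2), and a small $\delta>0$. Let $U\Sigma V^T$ be the part of $S$ with singular values above $\delta$. Its rank $r$ is at most $(1+\delta^{-2})k$. Let $N_\delta(t)$ count the singular values of $U\Sigma V^T+Z$ above $t$.

Put $B=Q^T(t-Z^\sharp)^{-1}Q$. By Sylvester's law of inertia, $N_\delta(t)$ is the number of eigenvalues of $B^{1/2}\Sigma^\sharp B^{1/2}$ above $1$. The spectrum of $B$ eventually lies in a fixed compact subset of $(0,\infty)$. By (R2) and (5),
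$$\|B^{1/2}\Sigma^\sharp B^{1/2}-\Sigma^\sharp/s\|_F^2=o_P(r).$$
The Hoffman–Wielandt inequality now gives
$$\#\{s_i>s+\delta\}-o_P(k)\le N_\delta(t)\le\#\{s_i>s-\delta\}+o_P(k).$$
This is also true when $r=0$.

Weyl's inequality gives $N_\delta(t+\delta)\le N(t)\le N_\delta(t-\delta)$. The function $y$ is $1$-Lipschitz and converges locally uniformly to $y_\infty$. Hence
$$N_*(t+3\delta)-o_P(k)\le N(t)\le N_*(t-3\delta)+o_P(k).\tag{9}$$

For $t\ge y_++2\eta/3$, both counts are at most $\#\{s_i>\eta/6\}\le Ck$. Both vanish for $t>K+3$. Let $F(t)=\int_0^tf$, and let $\psi$ be $f^2$ or $F$. Then $\psi$ vanishes up to $y_++\eta$ and is uniformly Lipschitz on bounded intervals. Apply (9) on a finite grid of mesh $\delta$, integrate against $\psi'$, and let $\delta\to0$. This yields
$$\sum_i\psi(\sigma_i(S+Z))=\sum_i\psi(y(s_i))+o_P(k).\tag{10}$$

*Step 2: the cross term.* The function $\Phi(A)=\sum_iF(\sigma_i(A))$ is convex with gradient $f(A)$, because $f$ is odd and nondecreasing. For fixed $\gamma\in(0,1)$,
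$$\langle f(S+Z),S\rangle\ge\gamma^{-1}\big[\Phi(S+Z)-\Phi((1-\gamma)S+Z)\big].$$
Apply (10) to $S$ and to $(1-\gamma)S$. The derivative $(F\circ y)'=f(y)y'$ vanishes on $[0,\eta]$ and is uniformly continuous on $[0,K]$, uniformly in $\beta$. Letting $\gamma\to0$ and using (2),
$$\langle f(S+Z),S\rangle\ge\sum_if(y(s_i))\,g(y(s_i))-o_P(k).$$
Expand the square on the left of (8). This inequality, (10) for $f^2$, and (2) give (8). ∎

### Proof of Theorem 1

Work on $\mathcal E$, and put $\mu=\sqrt{p/\hat p}$. Before clipping, the rescaled estimator $\sqrt{p/n}\,\hat M_\varepsilon$ equals
$$\hat S=\mu f(\mu(\tilde S+\tilde W)).$$
Since $|\mu-1|\le\eta/10$, the function $\mu f(\mu t)-f(t)$ vanishes on $[0,y_++2\eta/3]$. For $t\ge0$ its modulus is therefore at most $C|\mu-1|(t-y_+-\eta/2)_+$. Weyl's inequality and the Lipschitz property give, with $Z=\tilde W$,
$$\|\hat S-S\|_F\le\|\mathrm{Err}(S)\|_F+C|\mu-1|\,\|S\|_F+C\|\tilde S-S\|_F.\tag{11}$$

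We have $\|S\|_F^2\le mp$, and so $\|S\|_F^2\le(1+mp)k$. Consequently
$$\mathbb E\,\mathbf 1_{\mathcal E}(\mu-1)^2\|S\|_F^2\le\frac{C(1+mp)k}{mnp}\le\frac{Ck}d,\qquad\mathbb E\,\mathbf 1_{\mathcal E}\|\tilde S-S\|_F^2\le2mp\,e^{-cd}.\tag{12}$$

There are $d_0,\theta_0>0$ such that, whenever $d\ge d_0$ and $\theta\le\theta_0$,
$$\mathbb E\,\mathbf 1_{\mathcal E}\|\mathrm{Err}(S)\|_F^2\le(1+7.5\sqrt\eta)\sum_iL(s_i).\tag{13}$$
Otherwise there would be a sequence of counterexamples with $d\to\infty$, $\theta\to0$ and $\beta$ convergent. Along it, $k\le\|S\|_F^2\le\theta m=o(n)$. Lemma 6 and Proposition 7, together with the deterministic bound $Ck$ of Lemma 4, give a contradiction.

Clipping does not increase the error, and the clipped squared error per entry is at most $4$. Thus
$$\mathrm{MSE}(\hat M_\varepsilon)\le\frac{\mathbb E\,\mathbf 1_{\mathcal E}\|\hat S-S\|_F^2}{mp}+Ce^{-cd}.$$
Recall that $8\sqrt\eta=\varepsilon$. After enlarging $d_0$, (11)–(13) prove the theorem for $d\ge d_0$ and $\theta\le\theta_0$. For $\theta>\theta_0$, use Lemma 4 in place of (13); the resulting term $CR(M)$ is at most $(C/\theta_0)\theta R(M)$. For $d<d_0$, the term $Ce^{-cd}$ covers the trivial bound $4$. ∎

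### Symmetric matrices

Theorem 1 also holds in Chatterjee's symmetric model, with rounding and $\hat p$ defined on and above the diagonal. The proof changes in three places.

* In Lemma 5, use the symmetric versions of (A) and (B), namely [15, Theorem 4.8] and [17, Theorem 2.5]. They give the same bounds with $\beta=\omega=1$ and $H=W$. Apply (C) to $H=\pm W$.
* In Lemma 6, use $W$ itself in place of its dilation, and compare with the GOE. The variance mismatch on the diagonal adds $O(n^{-1}\sum_i\mathbb E\alpha_i)=O(1/n)$ in Step 1, and the event in (7) has probability at least $1/2$. The semicircle law turns (R2) into $\|U^T(t\mp Z)^{-1}U-I_r/s\|_F^2=o_P(r)$, where $t=s+1/s$.
* In Step 1 of Proposition 7, count the eigenvalues of $S+Z$ and of $-S-Z$ above $t$ separately, using the signed eigenvalues of $\pm S$ in place of $\Sigma^\sharp$. Adding the two counts gives (9).

## 5. The lower bound

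We compare the sampling model with a Gaussian model, and then construct priors for the large and the small singular values.

**Lemma 8.** Let $M$ have any prior on $[-b,b]^{m\times n}$, where $2b^2<1$. The Bayes risk from the partially observed $\pm1$ data is at least the Bayes risk from observing all entries of $M$ with independent $N(0,\sigma^2)$ noise, where $\sigma^2=(1-2b^2)/p$.

*Proof.* This is a "less noisy" comparison in the spirit of [19]. Replace the observations one at a time, conditioning on all the others. Let $x$ be the entry of $M$ whose observation is being replaced, and let $F$ be any entry of $M$.

Every function of a sign is affine. So the sampled sign reduces the variance of $F$, on average, by exactly
$$\frac{p\operatorname{Cov}(F,x)^2}{1-(\mathbb Ex)^2}\le\frac{p\operatorname{Cov}(F,x)^2}{1-b^2}.$$
By linear regression, the Gaussian observation reduces it by at least $\operatorname{Cov}(F,x)^2/(\sigma^2+b^2)$. This is at least as large, since $\sigma^2+b^2\le(1-b^2)/p$. ∎

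From now on, $W$ has independent $N(0,1/n)$ entries. For a random $S$ independent of $W$, put
$$Y_t=\sqrt t\,S+W,\qquad e_S(t)=\mathbb E\|S-\mathbb E[S\mid Y_t]\|_F^2 .$$
The function $e_S$ is nonincreasing. The I–MMSE identity [20] states that
$$I(S;Y_T)=\frac n2\int_0^Te_S(t)\,dt.\tag{14}$$

### 5.1 Large singular values

**Lemma 9.** Fix $K\ge1$ and $\gamma\in(0,1)$. There is a bounded symmetric law $\nu$ of variance one with the following property. Let $1\le r=o(m)$, and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$ with $\lambda_i\in[1/K,K]$. Let $\sqrt m\,U\in\mathbb R^{m\times r}$ and $\sqrt n\,V\in\mathbb R^{n\times r}$ have independent entries of law $\nu$. Then $S=U\Lambda V^T$ satisfies
$$e_S(1)\ge(1-\gamma-o(1))\sum_iL(\lambda_i).$$

*Proof.* We use an area argument, as in [21]: an upper bound on $e_S$ whose integral matches the mutual information must be tight.

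Choose $\nu$ with differential entropy at least $\frac12\log(2\pi e)-\xi$, where $\xi>0$ is fixed at the end. A rescaled truncated normal law will do. By standard subgaussian matrix bounds [22, Theorem 5.39], all singular values of $U$ and $V$ tend uniformly to $1$ in probability, and $\mathbb E\|S\|_F^4=O(r^2)$. We may assume $\beta\to\beta_\infty$.

*Step 1: an upper bound.* Put $\ell(t)=\sum_iL(\sqrt t\lambda_i)/t$. Proposition 7 holds for every deterministic sequence of rank at most $r$, hence uniformly over such matrices. Apply it conditionally on $S$ to the estimator $f(Y_t)/\sqrt t$. Project this estimator onto the Frobenius ball of radius $2K\sqrt r$, so that events of vanishing probability contribute $o(r)$ to its risk. Since $\eta$ is arbitrary, $e_S(t)\le\ell(t)+o(r)$ for each $t>0$. Since $e_S\le K^2r$, dominated convergence gives, for fixed $T$,
$$\int_0^T(e_S-\ell)_+\,dt=o(r).\tag{15}$$

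For $x\ge1$, direct integration gives
$$\int_0^x\frac{L(\sqrt u)}u\,du=\log x+\beta\log\frac x\beta+\frac\beta x+(1-\beta)\log\frac{x+1}{x+\beta}.$$
Thus, for $T\ge K^2$,
$$\int_0^T\ell\,dt\le\sum_i\Big[\log(T\lambda_i^2)+\beta\log\frac{T\lambda_i^2}\beta\Big]+\frac{K^2r}T.\tag{16}$$

*Step 2: information about $V$.* Write $Y=Y_T$. We have $I(S;Y)=I(U;Y)+I(V;Y\mid U)$. Given $U$, least squares estimates each row of $\sqrt nV$ with Gaussian error of covariance $(T\Lambda U^TU\Lambda)^{-1}$. The entropy of this error bounds the conditional entropy of that row. So, for each $U$, the information about $V$ is at least
$$n\big(\tfrac12\log\det(T\Lambda U^TU\Lambda)-r\xi\big)_+ .$$
It follows that
$$\tfrac2nI(V;Y\mid U)\ge\sum_i\log(T\lambda_i^2)-2\xi r-o(r).\tag{17}$$

*Step 3: information about $U$.* We claim that, with $C$ depending only on $K$,
$$\tfrac2nI(U;Y)\ge\beta\sum_i\log\frac{T\lambda_i^2}\beta-2\xi r-\frac{Cr}{\sqrt T}-o(r).\tag{18}$$
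If $\beta_\infty=0$, this follows from $I\ge0$. Assume $\beta_\infty>0$.

Let $P$ and $P'$ project onto the orthogonal complements of the top $r$ left and right singular vectors of $Y$. Let $\Pi$ project onto the row space of $S$. The matrix $PY=YP'$ has norm $\sigma_{r+1}(Y)\le\|W\|$. Hence $\sqrt T\|SP'\|\le2\|W\|$, and $\|P'\Pi\|\le2\|W\|/(\sqrt T\sigma_r(S))$. From $\sqrt TPS=PYP'\Pi-PW\Pi$ we get
$$\sqrt T\,\|PS\|_F\le\|W\Pi\|_F+\frac{2\sqrt r\,\|W\|^2}{\sqrt T\,\sigma_r(S)}.$$
Here $\mathbb E\|W\Pi\|_F^2=\beta r$. Also $\|PU\Lambda\|_F\le\|PS\|_F/\sigma_r(V)$, and $\|U\Lambda\|_F^2=O(r)$ surely, because $\nu$ is bounded. Therefore
$$T\,\mathbb E\|PU\Lambda\|_F^2\le r\big(\beta+C/\sqrt T+o(1)\big).\tag{19}$$

Bound the conditional entropy of $\sqrt mU$ given $Y$ by its cross-entropy with independent centered Gaussian columns, where column $i$ has covariance
$$\frac mr(I-P)+\frac\beta{T\lambda_i^2}P .$$
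The resulting upper bound is
$$\frac{mr}2\log2\pi+\frac m2\sum_i\log\frac\beta{T\lambda_i^2}+\frac n2\,T\,\mathbb E\|PU\Lambda\|_F^2+O\Big(r^2\log\frac mr\Big).$$
The last term is $o(mr)$. Subtract this from the entropy of $\sqrt mU$, which is at least $mr(\frac12\log(2\pi e)-\xi)$, and use (19). This proves (18).

*Step 4: comparing areas.* Combining (14)–(18),
$$\int_0^T(\ell-e_S)_+\,dt\le r\big(4\xi+C/\sqrt T+o(1)\big).$$
Put $w=\gamma/2$ and take $T\ge2$. Since $e_S$ is nonincreasing and $\ell(t)\ge\ell(1)/t$ for $t\ge1$,
$$e_S(1)\ge\frac1w\int_1^{1+w}e_S\,dt\ge\frac{\ell(1)}{1+w}-\frac rw\Big(4\xi+\frac C{\sqrt T}+o(1)\Big).$$
By (3), $\ell(1)\ge r/(1+K^2)$. Choose $\xi$ small and $T$ large, depending only on $K$ and $\gamma$. ∎

### 5.2 Small singular values

A Haar matrix $O$ in the orthogonal group $O(n)$ satisfies
$$\mathbb Ee^{\langle B,O\rangle}\le e^{3\|B\|_F^2/(2n)}.\tag{20}$$
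We recall the standard proof. Take the polar decomposition $G=O|G|$ of a square matrix with independent $N(0,1/n)$ entries. Then $\mathbb E[G\mid O]=c_nO$, where $c_n=\mathbb E\operatorname{Tr}|G|/n$. Hölder's inequality between the first, second and fourth moments gives $c_n\ge(2+1/n)^{-1/2}$. Jensen's inequality gives (20).

Let $\Omega$ be an $m\times m$ orthogonal matrix with entries at most $\sqrt{2/m}$ in modulus, such as the discrete cosine matrix. Let $O_m$ consist of the first $m$ rows of $O$.

**Lemma 10.** Let $S=\Omega\Lambda O_m$, where $\Lambda$ is diagonal and $\|\Lambda\|\le\delta$. Then
$$\mathbb E\big\|\mathbb E[S\mid S+W]\big\|_F^2\le12\delta^2\|\Lambda\|_F^2 .$$

*Proof.* Let $D$ be the relative entropy of the law of $Y_2$ with respect to that of $W$. Then $D=n\,\mathbb E\|S\|_F^2-I(S;Y_2)$. By (14) and monotonicity,
$$D=\frac n2\int_0^2\mathbb E\|\mathbb E[S\mid Y_t]\|_F^2\,dt\ge\frac n2\,\mathbb E\|\mathbb E[S\mid Y_1]\|_F^2 .$$
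Let $S'$ be an independent copy of $S$. By (20),
$$D\le\log(1+\chi^2)=\log\mathbb Ee^{2n\langle S,S'\rangle}\le6n\|\Lambda^2\|_F^2\le6n\delta^2\|\Lambda\|_F^2 .\qquad∎$$

### 5.3 Proof of Theorem 2

Put $s_i=\tau_i\sqrt{p/n}$ and $\mathcal L=\sum_iL(s_i)=mpR(\tau)$. Then $\mathcal L=o(m)$, and we may assume $\mathcal L>0$. Fix $\gamma\in(0,1/30)$. Constants $C$ may depend on $\gamma$, and we pass to subsequences freely.

*The prior.* Among the intervals $(\gamma^j,\gamma^{j-1}]$ with $1\le j\le\lceil1/\gamma\rceil$, choose one whose members $s_i$ contribute at most $\gamma\mathcal L$ to $\mathcal L$. We may take $j$ constant along the sequence. Put $\delta=\gamma^j$ and $r=\#\{s_i>\delta/\gamma\}$. Then $r\le C\mathcal L=o(m)$.

Let $S_1$ be the prior of Lemma 9 with
$$\lambda_i=(1-2\gamma)\min(s_i,1/\gamma),\qquad i\le r,$$
and let $S_1=0$ if $r=0$. The properties of $L$ listed after (3) give $L(\lambda_i)\ge(1-2\gamma)^2(1-\gamma^2)L(s_i)$.

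Independently, let $S_2$ be the prior of Lemma 10 whose diagonal matrix $\Lambda_2$ contains the values $s_i\le\delta$, padded with zeros. Put $S=S_1+S_2$.

*The two risks add.* Let $\Delta_a=S_a-\mathbb E[S_a\mid S_a+W]$ for $a=1,2$. This has conditional mean zero given $(S_a+W,S_{3-a})$. Hence $\hat S=\mathbb E[S\mid S+W]$ satisfies $\mathbb E\langle S-\hat S,\Delta_a\rangle=\mathbb E\|\Delta_a\|_F^2$. Expanding $\mathbb E\|S-\hat S-\Delta_1-\Delta_2\|_F^2\ge0$ gives
$$e_S(1)\ge\mathbb E\|\Delta_1\|_F^2+\mathbb E\|\Delta_2\|_F^2-2\,\mathbb E\langle\Delta_1,\Delta_2\rangle .$$
Put $\psi=\mathbb E[S_2\mid S_2+W]$. Since $S_2$ is centered and independent of $\Delta_1$,
$$2|\mathbb E\langle\Delta_1,\Delta_2\rangle|=2|\mathbb E\langle\Delta_1,\psi\rangle|\le\gamma\,\mathbb E\|\Delta_1\|_F^2+\gamma^{-1}\mathbb E\|\psi\|_F^2 .$$
Also $\mathbb E\|\Delta_2\|_F^2=\|\Lambda_2\|_F^2-\mathbb E\|\psi\|_F^2$. Lemmas 9 and 10, with $\delta\le\gamma$, now give
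$$e_S(1)\ge(1-\gamma)e_{S_1}(1)+(1-24\gamma)\|\Lambda_2\|_F^2\ge(1-C_0\gamma-o(1))\mathcal L,\tag{21}$$
where $C_0$ is absolute.

*The prior nearly lies in the class.* Set $M=\sqrt{(1-2\gamma^2)n/p}\;S$. By Hoeffding's inequality for $S_1$ and (20) for $S_2$, each entry of $S$ is subgaussian with variance proxy $C\mathcal L/(mn)$. A union bound gives
$$\|M\|_\infty\le C\sqrt{R(\tau)\log n}$$
with probability tending to one. So the event
$$\mathcal A=\{\|M\|_\infty\le\gamma,\ \|U\|\|V\|\le1+\gamma\}$$
has probability tending to one. The second condition is omitted if $r=0$.

On $\mathcal A$, Weyl's inequalities give
$$\sigma_i(S)\le(1+\gamma)\lambda_i+\delta\le s_i\quad(i\le r),\qquad\sigma_i(S)\le\sigma_{i-r}(S_2)\le s_i\quad(i>r).$$
Thus $M\in\mathcal M(\tau)$ on $\mathcal A$.

*Conclusion.* Condition the prior on $\mathcal A$. On this event $\|S\|_F^2\le C\mathcal L$, so the Bayes estimator for the conditioned prior obeys the same bound. Use that estimator under the original prior. Since $\mathbb E\|S\|_F^4\le C\mathcal L^2$, the event $\mathcal A^c$ contributes $o(\mathcal L)$ to its risk. Hence the lower bound $(1-C_0\gamma-o(1))\mathcal L$ in (21) also holds for the conditioned prior.

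Apply Lemma 8 with $b=\gamma$. Its Gaussian observation is a scalar multiple of $S+W$. The minimax MSE over $\mathcal M(\tau)$ is therefore at least
$$\frac{1-2\gamma^2}{mp}\,(1-C_0\gamma-o(1))\,\mathcal L=(1-2\gamma^2)(1-C_0\gamma-o(1))\,R(\tau).$$
Let $\gamma\to0$. ∎
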